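\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tgh}{th}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Tc}{\Theta_H^{\mathrm{conj}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{-#1-}\ }

\begin{document}

\title{A short proof of the Borel summability of the semi-classical
expansion of the partition function\thanks{\textbf{Keywords:} partition
function, semi-classical expansion, Borel summation, Dyson expansion;
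\textbf{A.M.S. subject classification:} 35K08, 30E15, 35C20, 81Q20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Harg\'e, the partition function of a suitably perturbed
harmonic oscillator on $\R^\nu$ is recovered from its semi-classical
expansion by Borel summation. We deduce this theorem, under weaker
assumptions, from the Dyson expansion and Taylor's formula.
\end{abstract}

\section{Introduction}

\step{1} Fix a dimension $\nu\geq1$ and frequencies
$\omega_1,\dots,\omega_\nu>0$. On $L^2(\R^\nu)$, consider the operators
\[
H_0:=-h^2\partial_x^2+\tfrac14(\omega_1^2x_1^2+\dots+\omega_\nu^2x_\nu^2),
\qquad H:=H_0-c(x),
\]
where $c$ is the Fourier transform of a measure $\mu$. For $t>0$, the
partition function and its conjugate are
\begin{equation}\label{def}
\Theta_H(t,h):=\Tr e^{-\frac thH},\qquad
\Tc(t,h):=e^{-tc(0)/h}\,\Theta_H(t,h).
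\end{equation}
Harg\'e [Ha2, Theorem 2.3] showed that, when $c$ is small and has a critical
point at the origin, the expansion
\begin{equation}\label{expansion}
\Tc(t,h)=a_0(t)+a_1(t)h+\dots+a_{r-1}(t)h^{r-1}+O(h^r),\qquad h\to0^+,
\end{equation}
is Borel summable, with sum $\Tc(t,h)$. Our purpose is to give a short proof
of this result (see Theorem \ref{main} and Corollary \ref{harge}).

\step{2} The proof in [Ha2] goes through the heat kernel. The logarithm of
this kernel is expanded by means of mould calculus and the tree graph
equality [B-K], which produces a phase and a Borel summable amplitude. The
phase is made quadratic by a global analytic Morse lemma, and the integral
over the diagonal is then treated with hypergeometric transforms. None of
these steps is needed below. They also yield a statement on the heat kernel
itself [Ha2, Proposition 2.2], which we do not consider.

Our argument relies on two earlier ideas. The first is to expand the
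exponential of the perturbation at a critical point and to notice that the
negative powers of $h$ cancel term by term. In finite dimension this underlies
the usual stationary phase formula [H\"o, Theorem 7.7.5]. For phases built
from Fourier transforms of measures on a Hilbert space, the method is due to
Albeverio and H\o egh-Krohn [A-H] and to Rezende [Re], who obtained Borel
summable expansions of oscillatory integrals; [Re] is the work closest to ours
in method. Such integrals are applied to traces in [A-B-H, A-B-B]. The second
idea, taken from [Ha1, Ha2], is to write the Borel transform of $e^{-Bh}$ as a
Bessel function. What we add is the observation that, for the trace, these two
ideas combine directly and give the whole theorem, including the estimate on a
parabolic domain of the Borel plane. No result of the papers just quoted is
used.

\step{3} Our assumptions are that $\partial_xc(0)=0$ and that one exponential
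moment of $|\mu|$ is small. They follow from those of [Ha2]. The measure needs
neither a density nor a Gaussian moment, so that $c(x)=k\cos x$ is allowed for
small $k$. The smallness constant is independent of $\nu$, and the Borel
transform turns out to be bounded.

\step{4} The proof runs as follows. We take the trace \emph{first}. The $n$-th
term of the Dyson expansion is then a superposition of functions
$h^{-n}e^{-hB}$ with $B\geq0$. It is also $h^{-n}$ times an average of $n$
factors $c(h^{1/2}X_j)-c(0)$, where the $X_j$ are centered Gaussian vectors.
Each factor is $O(h)$, so the pole at $h=0$ is only apparent, and $e^{-hB}$ can
be replaced by its Taylor remainder of order $n$. This trades $h^{-n}$ for
$B^n/n!$. Together with the factor $1/n!$ coming from time ordering, it makes
the series of the Borel transforms converge geometrically.

\section{Notation and main results}

We write $\sh,\ch,\tgh$ for the hyperbolic functions and take principal square
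roots. For $\kappa>0$, put
\[
\C^+:=\{h\in\C\mid\re h>0\},\qquad
S_\kappa:=\{\sigma\in\C\mid|\im\sigma^{1/2}|^2<\kappa\}.
\]
The parabolic domain $S_\kappa$ contains every open disc of radius $\kappa$
centered at a point $a\geq0$, because
$|\sigma-a|=|\sigma^{1/2}-a^{1/2}||\sigma^{1/2}+a^{1/2}|\geq|\im\sigma^{1/2}|^2$.
The space $\mathcal A(S_\kappa)$ of analytic functions on $S_\kappa$ carries
the topology of uniform convergence on compact sets.

A series $\sum a_rh^r$ is called Borel summable if $\sum a_r\sigma^r/r!$
converges near $0$ and extends to an analytic function $\hat f$, of at most
exponential growth, on $\{\operatorname{dist}(\sigma,\R^+)<\kappa\}$ for some
$\kappa>0$. Its Borel sum is then
$\int_0^\infty\hat f(\sigma)e^{-\sigma/h}\,d\sigma/h$.

For a complex Borel measure $\mu$ on $\R^\nu$, put
\[
c(x):=\int_{\R^\nu}e^{ix\cdot\xi}\,d\mu(\xi),\qquad
M_\mu:=\int_{\R^\nu}e^{5|\xi|}\,d|\mu|(\xi).
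\]
Let $\omega_\flat:=\min_k\omega_k$ and $\omega_\sharp:=\max_k\omega_k$. For
$t>0$, put
\[
\Theta_0(t):=\prod_{k=1}^\nu\frac1{2\sh(\omega_kt/2)},\qquad
\kappa_t:=\frac{\omega_\flat}2\tgh\frac{\omega_\flat t}2 .
\]
Thus $\Theta_0(t)$ decreases and $\kappa_t$ increases with $t$. Definition
\eqref{def} makes sense for all $h\in\C^+$; see Section \ref{sec:trace}.

\begin{theorem}\label{main}
Let $0<T_0<T$, and let $\mu$ be a complex measure on $\R^\nu$ with
\begin{equation}\label{hyp}
q:=\frac{(2+\omega_\flat T)M_\mu}{4\omega_\flat^2}<1,\qquad
\int_{\R^\nu}\xi\,d\mu(\xi)=0.
\end{equation}
Put $\kappa:=\kappa_{T_0}$ and $K_1:=\Theta_0(T_0)/(1-q)$. There is a function
$\hat\theta\in\mathcal C^0\bigl(\,]T_0,T[\,,\mathcal A(S_\kappa)\bigr)$ with
the following properties for each $t\in\,]T_0,T[$.
\begin{itemize}
\item If $\sigma\in S_\kappa$, then
\begin{equation}\label{bound}
|\hat\theta(t,\sigma)|\leq K_1 .
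\end{equation}
\item If $h\in\C^+$, then
\begin{equation}\label{laplace}
\Tc(t,h)=\int_0^\infty\hat\theta(t,\sigma)\,e^{-\sigma/h}\,\frac{d\sigma}h .
\end{equation}
\end{itemize}
Moreover the expansion \eqref{expansion} holds, it is Borel summable, and
$\Tc(t,h)$ is its Borel sum.
\end{theorem}

\begin{corollary}[Harg\'e]\label{harge}
Let $T,\varepsilon>0$ and $0<\alpha_\nu\leq2$. Let $d\mu=\rho(\xi)\,d\xi$,
where $\rho$ is differentiable, $\bar\rho(\xi)=\rho(-\xi)$ and
$\int\xi\,d\mu(\xi)=0$. Put
\[
M_{\mu,\varepsilon}:=\int e^{\varepsilon|\xi|^2+5|\xi|}\,d|\mu|(\xi),\qquad
M'_\mu:=\int\max\bigl(|\rho|,|\partial_1\rho|,\dots,|\partial_\nu\rho|\bigr)
e^{5|\xi|}\,d\xi,
\]
and assume that
\[
4T^2e^TM_{\mu,\varepsilon}<1,\qquad
\frac{\omega_\sharp(1+\omega_\flat T)\ch(\omega_\sharp T/2)\,M'_\mu}
{\omega_\flat^3\,(1-4T^2M_\mu)}<\alpha_\nu .
\]
Then the conclusions of Theorem \ref{main} hold for every $T_0\in\,]0,T[$.
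\end{corollary}

\begin{proof}
The first inequality gives $0<1-4T^2M_\mu\leq1$. Since $M_\mu\leq M'_\mu$, the
second one gives $(1+\omega_\flat T)M_\mu/\omega_\flat^2<\alpha_\nu$. Hence
$q<\alpha_\nu/2\leq1$.
\end{proof}

\begin{remark}
The corollary contains [Ha2, Theorem 2.3]. Indeed the constant $\alpha_\nu$ of
that theorem is subject to $34\nu^{5/2}\alpha_\nu<1/2$
[Ha2, Proposition 5.2], and the estimate stated there,
$|\hat\theta(t,\sigma)|\leq K_1e^{K|\sigma|^{1/2}}$, follows from
\eqref{bound} for any $K>0$.
\end{remark}

From now on $\mu$ satisfies \eqref{hyp}. We put $\tilde c:=c-c(0)$. This is
the Fourier transform of $\tilde\mu:=\mu-c(0)\delta_0$, and
$M_{\tilde\mu}\leq2M_\mu$. The function $\tilde c$ and its gradient vanish at
$0$, and its second derivatives are bounded. Hence, for some constant $C$,
\begin{equation}\label{quadratic}
|\tilde c(x)|\leq C|x|^2\qquad(x\in\R^\nu).
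\end{equation}

\section{A deformation formula for the trace}\label{sec:trace}

For $h\in\C^+$, let $A:=h^{-1}H_0$, defined through its closed sectorial form.
For $n\geq1$, let $\Sigma_n:=\{s\in\R^n\mid0<s_1<\dots<s_n<1\}$, a simplex of
volume $1/n!$. We use two classical formulas.

\begin{itemize}
\item \emph{Mehler's formula.} The operators $e^{-\tau A}$, $\tau>0$, form a
contraction semigroup with kernel
\begin{gather*}
p_\tau(x,y)=h^{-\nu/2}\prod_{k=1}^\nu
\Bigl(\frac{\omega_k}{4\pi\sh(\omega_k\tau)}\Bigr)^{1/2}
e^{-\phi_\tau(x,y)/h},\\
\phi_\tau(x,y):=\sum_{k=1}^\nu\frac{\omega_k}{4\sh(\omega_k\tau)}
\bigl(\ch(\omega_k\tau)(x_k^2+y_k^2)-2x_ky_k\bigr).
\end{gather*}
See [Si] for $h>0$. The formula extends to $h\in\C^+$ because both the kernel
and the semigroup are analytic in $h$ [Ka, VII.4 and IX.2]. The quadratic form
$\phi_\tau$ is positive definite, and Gaussian integration gives
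\begin{equation}\label{gauss}
\int p_\tau(x,x)\,dx=\Theta_0(\tau),\qquad
\iint|p_{\tau/2}(x,y)|^2\,dx\,dy=\Bigl(\frac{|h|}{\re h}\Bigr)^\nu\Theta_0(\tau).
\end{equation}

\item \emph{Dyson's expansion} [Ka, IX.2.1]. For a bounded operator $W$,
\begin{equation}\label{dyson}
e^{-t(A-W)}=e^{-tA}+\sum_{n\geq1}t^n\int_{\Sigma_n}
e^{-ts_1A}We^{-t(s_2-s_1)A}\cdots We^{-t(1-s_n)A}\,ds .
\end{equation}
\end{itemize}

Let $t>0$, $n\geq1$ and $s\in\Sigma_n$. For
$z=(z_1,\dots,z_n)\in(\R^\nu)^n$, define
\[
P_h(z):=\frac1{\Theta_0(t)}\prod_{j=1}^np_{t(s_{j+1}-s_j)}(z_j,z_{j+1}),
\qquad s_{n+1}:=s_1+1,\quad z_{n+1}:=z_1 .
\]
For $\xi=(\xi_1,\dots,\xi_n)\in(\R^\nu)^n$, we write
$|\xi|_1:=|\xi_1|+\dots+|\xi_n|$.

\begin{lemma}\label{lem:gauss}
There is a centered Gaussian vector $X=(X_1,\dots,X_n)$ such that, for all
$h>0$, $P_h$ is the density of $h^{1/2}X$. The function
$B=B_{t,s}(\xi):=\frac12\E(\xi\cdot X)^2$ is continuous in $(t,s,\xi)$, and
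\begin{gather}
\int e^{iz\cdot\xi}P_h(z)\,dz=e^{-hB}\qquad(h\in\C^+),\label{fourier}\\
0\leq B\leq\frac{|\xi|_1^2}{4\kappa_t}.\label{Bbound}
\end{gather}
\end{lemma}

\begin{proof}
By Mehler's formula, $P_h=Nh^{-\nu n/2}e^{-Q/h}$, where the number $N>0$ and
the positive definite quadratic form $Q$ are independent of $h$ and continuous
in $(t,s)$. Take $h=1$ and integrate over all the variables except $z_j$. By
the semigroup property the result is $p_t(z_j,z_j)/\Theta_0(t)$. Since
\[
\phi_t(x,x)=\frac12\sum_{k=1}^\nu\omega_k\tgh\Bigl(\frac{\omega_kt}2\Bigr)x_k^2,
\]
this is the density of a centered Gaussian vector with independent coordinates
of variance at most $1/(2\kappa_t)$.

Thus $P_1$ has integral $1$ and is the density of a centered Gaussian vector
$X$. The covariance of $X$ is the inverse of the Hessian of $Q$, so it is
continuous in $(t,s)$. For $h>0$, scaling shows that $P_h$ is the density of
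$h^{1/2}X$. This gives \eqref{fourier} for $h>0$, and then on $\C^+$ by
analyticity. Finally, by Minkowski's inequality,
\[
(2B)^{1/2}\leq\sum_{j=1}^n\bigl(\E(\xi_j\cdot X_j)^2\bigr)^{1/2}
\leq(2\kappa_t)^{-1/2}|\xi|_1 .\qedhere
\]
\end{proof}

For $h\in\C^+$, define
\begin{equation}\label{F}
F_{t,s}(h):=\int\tilde c(z_1)\cdots\tilde c(z_n)P_h(z)\,dz
=\int e^{-hB}\,d\tilde\mu^{\otimes n}(\xi).
\end{equation}
The two integrals agree by \eqref{fourier} and Fubini's theorem.

\begin{proposition}\label{prop:trace}
For $t>0$ and $h\in\C^+$, the operator $e^{-\frac thH}$ is of trace class, and
\begin{equation}\label{deformation}
\Tc(t,h)=\Theta_0(t)\Bigl(1+\sum_{n\geq1}t^n\int_{\Sigma_n}
h^{-n}F_{t,s}(h)\,ds\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
With $W:=\tilde c/h$, we have $e^{-tc(0)/h}e^{-\frac thH}=e^{-t(A-W)}$. By
\eqref{gauss}, $e^{-\tau A}=(e^{-\tau A/2})^2$ has trace $\Theta_0(\tau)$ and
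trace norm at most $C_h\tau^{-\nu}$, with $C_h$ independent of $\tau$. In the
$n$-th integrand of \eqref{dyson}, one of the $n+1$ exponentials has time at
least $t/(n+1)$, and the others are contractions. So this integrand has trace
norm at most $C_ht^{-\nu}(n+1)^\nu\|W\|^n$. Since $\Sigma_n$ has volume
$1/n!$, the expansion converges absolutely in trace norm, and the trace may be
taken under the sum and the integrals.

The integrand is a product of $n+1$ Hilbert--Schmidt operators, so its trace is
\[
\int p_{ts_1}(z_0,z_1)W(z_1)p_{t(s_2-s_1)}(z_1,z_2)\cdots
W(z_n)p_{t(1-s_n)}(z_n,z_0)\,dz_0\cdots dz_n .
\]
Integrating over $z_0$ by the semigroup property, we get
$\Theta_0(t)h^{-n}F_{t,s}(h)$.
\end{proof}

\section{Borel summation preliminary statements}

Throughout this section $t>0$, $n\geq1$ and $s\in\Sigma_n$. The first lemma
removes the negative powers of $h$ from \eqref{deformation}.

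\begin{lemma}\label{lem:taylor}
For $h\in\C^+$,
\begin{equation}\label{taylor}
h^{-n}F_{t,s}(h)=\int\!\!\int_0^1\frac{(1-u)^{n-1}}{(n-1)!}\,
(-B)^ne^{-uhB}\,du\,d\tilde\mu^{\otimes n}(\xi).
\end{equation}
\end{lemma}

\begin{proof}
All the moments of $|\tilde\mu|$ are finite. Hence, by \eqref{Bbound}, the
second integral in \eqref{F} defines a smooth function $F$ on $[0,+\infty[$,
and $F^{(n)}(h)=\int(-B)^ne^{-hB}\,d\tilde\mu^{\otimes n}$. For $h>0$, the
first integral in \eqref{F} and \eqref{quadratic} give
\[
|F(h)|=\Bigl|\E\prod_{j=1}^n\tilde c(h^{1/2}X_j)\Bigr|
\leq C^nh^n\,\E\prod_{j=1}^n|X_j|^2 .
\]
Therefore $F(0)=\dots=F^{(n-1)}(0)=0$, and \eqref{taylor} is Taylor's formula
with integral remainder. This proves the lemma for $h>0$. Both sides are
analytic on $\C^+$, so it holds there too.
\end{proof}

We now pass to the Borel plane, with the help of the entire function
\[
J(\zeta):=\sum_{k\geq0}\frac{(-\zeta)^k}{(k!)^2}
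=\frac1\pi\int_0^\pi\cos(2\zeta^{1/2}\sin\varphi)\,d\varphi .
\]
(To check the equality, expand the cosine.) The integral representation, and
termwise integration of the series, give respectively
\begin{equation}\label{bessel}
|J(\zeta)|\leq e^{2|\im\zeta^{1/2}|},\qquad
\int_0^\infty J(b\sigma)e^{-\sigma/h}\,\frac{d\sigma}h=e^{-bh}
\quad(b\geq0,\ h\in\C^+).
\end{equation}

\begin{lemma}\label{lem:estimate}
For $\sigma\in S_{\kappa_t}$, $u\in[0,1]$ and $\xi\in(\R^\nu)^n$,
\[
\bigl|B^nJ(uB\sigma)\bigr|\leq\frac{(n!)^2}{(16\kappa_t)^n}\,e^{5|\xi|_1}.
\]
\end{lemma}

\begin{proof}
By \eqref{Bbound}, $2|\im(uB\sigma)^{1/2}|\leq2(B\kappa_t)^{1/2}\leq|\xi|_1$.
Hence $|J(uB\sigma)|\leq e^{|\xi|_1}$. By \eqref{Bbound} again,
$B^n\leq(16\kappa_t)^{-n}(2|\xi|_1)^{2n}$. It remains to use
$(2|\xi|_1)^n\leq n!\,e^{2|\xi|_1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\step{1} Let $t\in\,]T_0,T[$ and $\sigma\in S_\kappa$, so that
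$\sigma\in S_{\kappa_t}$. For $n\geq1$, put
\[
\hat\theta_n(t,\sigma):=t^n\int_{\Sigma_n}\int\!\!\int_0^1
\frac{(1-u)^{n-1}}{(n-1)!}\,(-B)^nJ(uB\sigma)\,
du\,d\tilde\mu^{\otimes n}(\xi)\,ds .
\]
The integrand is continuous in $(t,\sigma)$ and analytic in $\sigma$. By Lemma
\ref{lem:estimate} it is dominated, uniformly in $(t,\sigma)$, by a constant
times $e^{5|\xi|_1}$. So $\hat\theta_n$ is continuous on
$]T_0,T[\,\times S_\kappa$ and analytic in $\sigma$. The integrations over $u$
and over $s$ each contribute a factor $1/n!$, and these cancel the $(n!)^2$ of
the lemma:
\[
|\hat\theta_n(t,\sigma)|\leq\Bigl(\frac{tM_{\tilde\mu}}{16\kappa_t}\Bigr)^n
\leq\Bigl(\frac{tM_\mu}{4\omega_\flat\tgh(\omega_\flat t/2)}\Bigr)^n\leq q^n .
\]
In the last step we used $y/\tgh y=y+2y/(e^{2y}-1)\leq y+1$ with
$y=\omega_\flat t/2$. The series
\[
\hat\theta(t,\sigma):=\Theta_0(t)\Bigl(1+\sum_{n\geq1}\hat\theta_n(t,\sigma)\Bigr)
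\]
therefore converges uniformly and satisfies \eqref{bound}. Being jointly
continuous and analytic in $\sigma$, its sum belongs to
$\mathcal C^0\bigl(\,]T_0,T[\,,\mathcal A(S_\kappa)\bigr)$.

\step{2} Let $h\in\C^+$. Then $e^{-\sigma/h}$ is integrable on $\R^+$, so the
above bounds allow us to apply Fubini's theorem. By \eqref{bessel} and Lemma
\ref{lem:taylor},
\[
\int_0^\infty\hat\theta_n(t,\sigma)e^{-\sigma/h}\,\frac{d\sigma}h
=t^n\int_{\Sigma_n}h^{-n}F_{t,s}(h)\,ds .
\]
Summing over $n$ and using Proposition \ref{prop:trace}, we obtain
\eqref{laplace}.

\step{3} By \eqref{bound} and Cauchy's inequality,
$|\partial_\sigma^r\hat\theta(t,\sigma)|\leq K_1r!\,\kappa^{-r}$ for
$\sigma\geq0$. Integrating \eqref{laplace} by parts $r$ times gives, for $h>0$,
\[
\Bigl|\Tc(t,h)-\sum_{k=0}^{r-1}\partial_\sigma^k\hat\theta(t,0)\,h^k\Bigr|
=h^r\Bigl|\int_0^\infty\partial_\sigma^r\hat\theta(t,\sigma)\,
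e^{-\sigma/h}\,\frac{d\sigma}h\Bigr|
\leq K_1r!\Bigl(\frac h\kappa\Bigr)^r .
\]
So \eqref{expansion} holds with $a_k(t)=\partial_\sigma^k\hat\theta(t,0)$, and
$\sum a_k(t)\sigma^k/k!$ is the Taylor series of $\hat\theta(t,\cdot)$ at $0$.
By \eqref{bound} and \eqref{laplace}, the expansion is Borel summable with sum
$\Tc(t,h)$. \qed

\end{document}
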